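# Intrinsic GCM spheres in the presence of radiation and at every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Szeftel constructed intrinsic GCM spheres in perturbations of Kerr. They assumed that the radius $R$ is large, that the radiation field is $O(1/R)$, and that the background foliation is at rest up to $O(1/R)$. We remove these three assumptions. Of their three dipole conditions only the centre of mass condition remains, and we show that it is necessary. The spheres are unique in a class that allows radial displacements proportional to $R$, and they foliate an open set of spacetime. For scale-invariant perturbations of Schwarzschild we need no dipole condition, no gauge condition and no field equation. In particular, slowly rotating Kerr is foliated by intrinsic GCM spheres from inside the horizon to infinity.

## 1. Introduction

### 1.1 Intrinsic GCM spheres

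Let $(\mathbb S^2,\gamma)$ be the unit sphere, with position vector $y\in\mathbb R^3$. Operators with a ring and the Sobolev spaces $H^j$ refer to $\gamma$. We write $\Pi_1,\Pi_{\le1},\Pi_{\ge2}$ for the projections onto spherical harmonics of the indicated degrees $\ell$.

We use the notation of [KS]. Let $S$ be a smooth spacelike sphere with metric $h$, Gauss curvature $K$, area radius $r$ and null normals $e_3,e_4$, where $g(e_3,e_4)=-2$. Then
$$\chi_{AB}=g(D_Ae_4,\partial_B),\qquad \underline\chi_{AB}=g(D_Ae_3,\partial_B),\qquad \zeta_A=\tfrac12g(D_Ae_4,e_3).$$
The traces of $\chi,\underline\chi$ are $\kappa,\underline\kappa$, and the trace-free parts are $\hat\chi,\hat{\underline\chi}$. The null curvature components are $\alpha_{AB}=\mathrm{Rm}_{A4B4}$, $\beta_A=\frac12\mathrm{Rm}_{A434}$, $\rho=\frac14\mathrm{Rm}_{3434}$, and ${}^*\rho,\underline\beta,\underline\alpha$. Put
$$\Theta=-\tfrac14\kappa\underline\kappa,\qquad \mu=-\operatorname{div}\zeta-\rho+\tfrac12\hat\chi\cdot\hat{\underline\chi},\qquad m^S=\frac r2\Big(1-\frac1{4\pi}\int_S\Theta\Big).$$
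In vacuum the Gauss and Codazzi equations are
$$\Theta=K+\rho-\tfrac12\hat\chi\cdot\hat{\underline\chi},\qquad \tfrac12\kappa\zeta-\hat\chi\cdot\zeta=\operatorname{div}\hat\chi-\tfrac12d\kappa+\beta.\tag{1.1}$$

There is a conformal diffeomorphism $J:S\to\mathbb S^2$ with $\int_SJ=0$, and it is unique up to $O(3)$ [KS, Theorem 3.1 and Corollary 3.8]. Its components $J^i$ are the *canonical $\ell=1$ modes*. When $\kappa>0$, normalize the frame by $\kappa=2/r$ and define the centre of mass and the angular momentum by
$$\mathbf C(S)=\frac{r^3}{8\pi}\int_S(\operatorname{div}\beta)J,\qquad \mathbf A(S)=\frac{r^3}{8\pi}\int_S(\operatorname{curl}\beta)J.$$

The sphere is an **intrinsic GCM sphere** if, in this frame,
$$\Theta\text{ is constant},\qquad \mu\in\operatorname{span}\{1,J^1,J^2,J^3\},\qquad \mathbf C(S)=0.\tag{1.2}$$
The first condition is equivalent to $\underline\kappa=-\frac2r(1-\frac{2m^S}r)$, so these are exactly the conditions of [KS, Theorem 7.3]. They are invariant under constant rescalings of the metric or the frame.

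### 1.2 Previous results

The best previous existence theorem is [KS, Theorems 1.6 and 7.3], which builds on [KS1]. It starts from a vacuum region with an outgoing geodesic foliation satisfying basic decay assumptions A1–A3. It deforms a leaf of radius $R$ by a small bounded amount, under the following further hypotheses.

1. The radius is much larger than the mass.
2. The radiative quantities decay one power faster than in A1 (assumption A1-Strong).
3. The dipoles of $\kappa$ and $\underline\kappa$ are smaller, by a factor $1/R$, than the pointwise bounds in A1.
4. The dipole of $\operatorname{div}\beta$ satisfies the analogous condition, that is, the centre of mass is small.
5. The background carries an auxiliary family of approximate modes (assumption A4-Strong).

The limit of $R\hat{\underline\chi}$ at null infinity is the Bondi news. At a retarded time with nonzero news, hypothesis 2 therefore fails for all large $R$. It is designed for late times, where decay in time can be traded for decay in $R$ [KS, Remark 7.1].

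The theorem is used in the proofs of Kerr stability in [KS2, Sz] and in the construction of a canonical foliation of null infinity in [KSW]. Fang, Giorgi and Wan [FGW, Theorem 4.11] extended it to the charged case, again under a strengthened decay assumption. I know of no version without hypotheses 1–3.

There are related results for other equations. At null infinity itself, Moreschi and Dain [MD] constructed rest-frame cuts ("nice sections") for small radiation. Inside a given hypersurface, foliations by surfaces of constant mean curvature or constant $\Theta$ were constructed in [HY, Me, CS, KW].

### 1.3 New results

We use units in which the reference mass is $1$. Fix an integer $k\ge4$ and numbers $\theta\in(0,1]$ and $\Lambda>0$. All constants depend only on $k,\theta,\Lambda$. Let
$$\theta/R\le\tau\le1,\qquad 0<b\le\tfrac12,\qquad \mathcal B_b=\{|u|<b,\ |R/s-1|<b\tau\}\times\mathbb S^2 .$$
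The main case is $\tau=1$. The parameter $\tau$ is included so that the theorem also covers the regime of [KS], which is $\tau=1/R$.

Consider a smooth vacuum metric on $\mathcal B_b$ in outgoing geodesic form,
$$\mathbf g=-2\varsigma\,du\,ds-V du^2+s^2\big(\gamma+\tfrac cR\big)_{AB}\big(dy^A-\tfrac{N^A}Rdu\big)\big(dy^B-\tfrac{N^B}Rdu\big),\qquad\partial_s\varsigma=0 .$$
Background quantities refer to the coordinate spheres, with $e_4=\partial_s$. Let $S_0=\{u=0,s=R\}$. The norms $C^j$ use the derivatives $\partial_u,s\partial_s,\mathring\nabla$. We assume:

**(H1)** $p:=(\varsigma-1,\ V-1+2/s,\ c,\ N)$ satisfies $\|p\|_{C^{k+1}}\le\epsilon$.

**(H2)** $\|R^3(\alpha,\beta,\rho+2s^{-3},{}^*\rho)\|_{C^{k-1}}\le\epsilon$ and $\|(R\hat{\underline\chi},R^2\underline\beta,R\underline\alpha)\|_{C^{k-1}}\le\epsilon\tau$.

**(H3)** $\tau(|\mathbf C(S_0)|+|\mathbf A(S_0)|)\le\Lambda$.

Tensors are measured with $\gamma$ in (H1) and with $s^2\gamma$ in (H2). The *defect* of $S_0$ is the following quantity, evaluated on $S_0$:
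$$\delta=R^3\|\Pi_{\ge2}\Theta\|_{H^{k-2}}+\frac{R^3}\tau\|\Pi_1\Theta\|_{L^2}+R^3\operatorname{dist}_{H^{k-4}}\big(\mu,\operatorname{span}\{1,J^i\}\big)+|\mathbf C|.$$

We consider graphs $S=\{u=U(y),\ R/s=1+\tau W(y)\}$, with $e_4$ along the null normal close to $\partial_s$. Put
$$[S]=\|U\|_{H^k}+\|\Pi_{\le1}W\|_{H^k}+\tau R\|\Pi_{\ge2}W\|_{H^k}.$$

**Theorem 1.** *There are $\epsilon_0,\epsilon_1,C>0$ with the following property. Assume (H1)–(H3) with $\epsilon\le\epsilon_0$. Call a graph in $\mathcal B_b$ admissible if $\|(U,W)\|_{H^k}<\epsilon_1$.*

*(a) The admissible intrinsic GCM spheres are pairwise disjoint. They form a $C^1$ foliation of an open set $\mathcal O\subset\mathcal B_b$.*

*(b) If $C\delta\le b$, then $\mathcal O\supset\mathcal B_{b/C}$. Thus exactly one admissible intrinsic GCM sphere passes through each point of $\mathcal B_{b/C}$.*

*(c) Every leaf $S$ satisfies, for every $y\in\mathbb S^2$,*
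$$C^{-1}\delta\le[S]\le C\big(\delta+|U(y)|+|W(y)|\big),\tag{1.3}$$
$$\big\|6\Pi_1W-\tau^{-1}R^3\Pi_1\Theta^{S_0}\big\|_{L^2}\le C(\epsilon+[S])[S],\tag{1.4}$$
$$\tau^{-1}|r^S/r^{S_0}-1|+|m^S-m^{S_0}|+\big||\mathbf A(S)|-|\mathbf A(S_0)|\big|\le C[S].\tag{1.5}$$

*(d) If $\tau=1$, then $\delta\le C\epsilon+|\mathbf C(S_0)|$.*

**Comparison with [KS].** Assumptions A1–A3 on $\mathcal B_b$, with $s_{max}\ge k+1$, give (H1) and (H2) for $\tau=1$, up to a constant factor in $\epsilon$. Indeed, after a constant shift of $s$, they make $r-s$ and $m^S-1$ of size $O(\epsilon)$ on the background, together with their derivatives.

The case $\tau=1$ therefore removes hypotheses 1, 2, 3 and 5. It asks only that the centre of mass be small and the angular momentum bounded. By (1.3), the first of these conditions is necessary.

The region is now a shell of width proportional to $R$, and (1.4) shows why. If the linear momentum $R^3\Pi_1\Theta^{S_0}$ has size $\epsilon$ and $|\mathbf C(S_0)|\le\epsilon$, then the leaves meeting $S_0$ are displaced radially by order $\epsilon R$. They lie outside the class of deformations used in [KS].

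Assumption A1-Strong gives (H2) with $\tau=1/R$. In that case (H3) is automatic and $\mathcal B_b$ has bounded width, as in [KS]. We use five derivatives of the metric where [KS] takes $s_{max}\ge3$; we have not optimized this.

Our second result needs no condition on any mode. Let
$$\mathbf g_S=-(1-2/s)du^2-2\,du\,ds+s^2\gamma$$
be the Schwarzschild metric. Let $x=(u+s,sy)\in\mathbb R^4$ be Cartesian coordinates, and put $\mathcal D_b=\{|u|<bR,\ |s-R|<bR\}\times\mathbb S^2$.

**Theorem 2.** *There are $\epsilon_0,\epsilon_1,C>0$ with the following property. Let $R\ge\theta$ and $\epsilon\le\epsilon_0$. Let $\mathbf g$ be any smooth Lorentzian metric on $\mathcal D_{1/2}$ whose Cartesian components satisfy*
$$|\partial_x^j(\mathbf g-\mathbf g_S)|\le\epsilon R^{-1-j},\qquad j\le k+1.$$
*Then the intrinsic GCM spheres of the form $(u/R,\ s/R-1)=Y(y)$ with $\|Y\|_{H^k}<\epsilon_1$ are pairwise disjoint. They form a $C^1$ foliation of an open set containing $\mathcal D_{1/C}$. Each satisfies $\|Y\|_{H^k}\le C(\epsilon+|Y(y)|)$ for every $y$.*

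**Corollary 3.** *Let $R_0\ge\theta$. Let $\mathbf g$ be a smooth metric on $\{s>R_0/2\}$ with $|\partial_x^j(\mathbf g-\mathbf g_S)|\le\epsilon s^{-1-j}$ for $j\le5$, where $\epsilon$ is small depending only on $\theta$. Then an open set containing $\{s>R_0\}$ has a $C^1$ foliation by intrinsic GCM spheres. This applies to Kerr with any rotation parameter $a$, with $R_0=\max(\theta,C|a|)$.*

For small $|a|$ this region contains the whole exterior, the horizon and part of the interior. Previously only the far region was covered [KS, §7.3]. The statements do not depend on the time orientation. If $\partial_s$ is future directed, the horizon is the past horizon. If it is past directed, the horizon is the future event horizon and $-e_4$ is the future ingoing normal.

**Method.** As $R\to\infty$, the linearization of (1.2) degenerates along translations and boosts. Only the mass makes it invertible, as in [HY, KS]. We treat boosts exactly and divide each equation by its natural size. The resulting system is smooth up to $1/R=0$, except for two explicit terms. The Bianchi identities control both. The main one is a Penrose charge [Pe]. Its approximate conservation extends, to arbitrary sections of a cone, the fact that $\alpha$ drops out of the dipole of the transport equation for $\beta$ (see [KS2, FGW]). We do not use the existence theorems of [KS1, KS].

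## 2. Preliminaries

### 2.1 Canonical modes

Smooth dependence of conformal maps on the metric is classical. We need the following form.

**Lemma 4.** *There is a smooth map $h\mapsto J[h]$, from a neighbourhood of $\gamma$ in $H^{k-2}$ to $H^{k-1}(\mathbb S^2,\mathbb R^3)$, with $J[\gamma]=y$, such that $J[h]$ is a conformal diffeomorphism onto $\mathbb S^2$ and $\int J[h]\,dA_h=0$. If $h$ is smooth and has constant curvature, the gradients $\nabla^hJ^i[h]$ are conformal Killing fields of $h$.*

*Proof.* Write $J=(y+v)/|y+v|$, with $v$ a tangent field in $H^{k-1}$. Let $\mathrm{tf}$ denote the trace-free part, and consider the equations
$$\mathrm{tf}_\gamma\,\mathrm{tf}_h(J^*\gamma)=0,\qquad\int J\,dA_h=0,\qquad\int y\times J\,dA_\gamma=0.$$
The first expresses conformality, because $\mathrm{tf}_\gamma$ is injective on $h$-trace-free tensors. The left sides are smooth in $(h,v)$, since $H^{k-2}$ is an algebra. Their derivative in $v$ at $(\gamma,0)$ is
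$$v\mapsto\Big(\mathrm{tf}_\gamma\,\mathrm{Lie}_v\gamma,\ \int v,\ \int y\times v\Big).$$

The first component is elliptic. It is onto because $\mathbb S^2$ carries no nonzero holomorphic quadratic differential. Its kernel consists of the fields $e-(e\cdot y)y+e'\times y$ with $e,e'\in\mathbb R^3$. On these fields the other two components equal $\frac{8\pi}3(e,e')$. The implicit function theorem gives $J[h]$, which is $C^1$-close to the identity and hence a diffeomorphism.

If $h$ has constant curvature, a homothety onto $\mathbb S^2$ is conformal and has mean zero. By uniqueness $J[h]$ is such a homothety. The last claim follows because the fields $\mathring\nabla y^i$ are conformal Killing. ∎

For a function $\phi$, let $\phi^\sharp$ be the unique element of $\phi+\operatorname{span}\{1,J^i[h]\}$ with $\Pi_{\le1}\phi^\sharp=0$. The map $\phi\mapsto\phi^\sharp$ is a bounded projection on $H^{k-4}$ whose kernel is that span. It depends smoothly on $h$ and equals $\Pi_{\ge2}$ at $h=\gamma$.

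### 2.2 The linearization in Schwarzschild

**Lemma 5.** *In Schwarzschild spacetime of any mass $\nu>0$, vary the sphere $\{u=0,s=1\}$ with velocity $(\dot u,\dot s)=(\phi,\psi)$, keeping $\kappa=2$. Put $\mathcal L=\mathring\Delta+2-6\nu$. Then*
$$\dot\Theta=-\mathcal L\psi,\qquad\dot\mu=-\tfrac12\mathring\Delta\mathcal L\phi-6\nu\psi,\qquad\Big(\int(\operatorname{div}\beta)J\Big)^{\boldsymbol\cdot}=6\nu\int\phi\,y .$$

*Proof.* We have $\dot h=2\psi\gamma$, so $\dot K=-(\mathring\Delta+2)\psi$. The only background curvature component is $\rho=-2\nu/s^3$, and it is unchanged to first order by a change of frame. Thus $\dot\rho=6\nu\psi$, and the Gauss equation gives $\dot\Theta$.

To first order the outgoing normal is proportional to $\partial_s+\mathring\nabla\phi$. Hence $\dot{\hat\chi}=\mathrm{tf}\,\mathring\nabla^2\phi$. The change of frame formula for $\beta$ [KS, §5.1] gives $\dot\beta=\frac32\rho\,d\phi=-3\nu\,d\phi$. Since $\mathring{\operatorname{div}}\,\mathrm{tf}\,\mathring\nabla^2\phi=\frac12d(\mathring\Delta+2)\phi$, the Codazzi equation gives $\dot\zeta=\frac12d\mathcal L\phi$. The remaining two formulas follow. ∎

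On degree $1$ we have $\mathcal L=-6\nu$. On degree $\ell\ge2$ we have $-\mathcal L\ge\frac23\ell(\ell+1)$. Nothing degenerates at the horizon $\nu=\frac12$.

### 2.3 Regularity

If $L$ is any outgoing null normal with $\kappa_L>0$, the frame with constant expansion has
$$\zeta=\zeta_L+d\log\kappa_L.\tag{2.1}$$
Thus (1.2) makes sense for $H^k$ graphs, with $\Theta\in H^{k-2}$, $\mu\in H^{k-4}$ and $J$ given by Lemma 4. Geometric identities extend to such graphs by density.

**Lemma 6.** *Such a graph in a smooth spacetime is smooth if it satisfies (1.2).*

*Proof.* Suppose that its parametrization $\iota$ is in $H^j$, with $j\ge4$. Then $h$ and a null frame $L,\underline L$ are in $H^{j-1}$, and $\chi_L,\underline\chi_L,\zeta_L,\rho$ are in $H^{j-2}$. Regularity of isothermal coordinates gives $J\in C^{j-2}$.

By (2.1) and the condition on $\mu$, we have $\Delta_h\log\kappa_L\in H^{j-3}$. So $\kappa_L\in H^{j-1}$, and then $\underline\kappa_L=-4\Theta/\kappa_L\in H^{j-1}$. Hence the mean curvature vector
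$$h^{AB}\big(\partial_A\partial_B\iota+\Gamma[g](\partial_A\iota,\partial_B\iota)\big)-h^{AB}\Gamma[h]^C_{AB}\,\partial_C\iota$$
is in $H^{j-1}$. Since $\iota$ is a graph, the angular components show that $h^{AB}\Gamma[h]^C_{AB}\in H^{j-1}$. Therefore $h^{AB}\partial_A\partial_B\iota\in H^{j-1}$, so $\iota\in H^{j+1}$. Induction finishes the proof. ∎

### 2.4 From an inverse function theorem to a foliation

**Lemma 7.** *Let $\Omega\ni0$ be an open convex subset of a Banach space. Let $F$ be a Banach-valued $C^1$ map on $\Omega$, and let $z\mapsto Y_z\in H^k(\mathbb S^2,\mathbb R^2)$ be $C^1$, with $Y_0=0$. Put $\Phi_y(z)=(F(z),Y_z(y))$. Suppose that for each $y$ there is an isomorphism $\mathbb L_y$ with*
$$\|\mathbb L_y^{-1}\|\le M,\qquad\|D\Phi_y-\mathbb L_y\|\le\tfrac1{2M}\ \text{ on }\Omega.$$
*Then the graphs of $Y_z$, for $z\in F^{-1}(0)$, are pairwise disjoint and form a $C^1$ foliation of an open set. These $z$ satisfy*
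$$\|z\|\le2M(\|F(0)\|+|Y_z(y)|).$$
*If $v\in\mathbb R^2$ and $\Omega$ contains the closed ball of radius $2M(\|F(0)\|+|v|)$ about $0$, then that ball contains a zero of $F$ with $Y_z(y)=v$.*

*Proof.* The map $z\mapsto z-\mathbb L_y^{-1}(\Phi_y(z)-(0,v))$ is $\frac12$-Lipschitz on $\Omega$. Hence $\|z-z'\|\le2M\|\Phi_y(z)-\Phi_y(z')\|$, which gives disjointness and the bound. The same map preserves the stated ball, so it has a fixed point there.

Each $D\Phi_y(z)$ is invertible. So $F^{-1}(0)$ is a $C^1$ surface, on which $z\mapsto Y_z(y)$ is an injective local diffeomorphism for every $y$. Thus $(z,y)\mapsto(Y_z(y),y)$ is a $C^1$ diffeomorphism from $F^{-1}(0)\times\mathbb S^2$ onto an open set. ∎

### 2.5 Regular maps

Both proofs use three ingredients:

* a compact interval or rectangle of parameters, on which $\nu=1/R$ ranges over $[0,1/\theta]$;
* an unknown $z$ in a Banach space, which determines an $H^k$ graph $\iota_z$ smoothly;
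* a list $q$ of tensor fields that vanishes for Schwarzschild and satisfies $\|q\|_{C^{k-1}}\le C\epsilon$.

Since $H^k\subset C^{k-2}$, the chain rule shows that $z\mapsto q\circ\iota_z\in H^{k-2}$ is $C^1$. Its value and derivative are $O(\epsilon)$ for small $z$, as long as the graph stays in the region.

A **regular map** is a map of the form
$$\mathcal E(z)=\Psi(\text{parameters},z,q\circ\iota_z).$$
Here $\Psi$ is a smooth Banach-valued map that does not depend on the metric. It must be defined for all parameter values, *including $\nu=0$*, and for small values of its other arguments. The letter $\mathcal E$ may denote different regular maps.

Let $\mathcal E^0$ be the same map with $q=0$. By compactness of the parameter set, two derivatives of $\Psi$ are bounded on a fixed neighbourhood. Therefore
$$\|\mathcal E(z)-\mathcal E^0(0)\|+\|D\mathcal E(z)-D\mathcal E^0(0)\|\le C(\epsilon+\|z\|).\tag{2.2}$$

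A smooth function of regular maps is regular. For smooth $\mathcal N$, Taylor's formula with integral remainder gives
$$\mathcal N(\mathcal E_1+\nu\mathcal E_2)=\mathcal N(\mathcal E_1)+\nu\mathcal E,\tag{2.3}$$
and likewise with any other parameter in place of $\nu$.

## 3. Proof of Theorem 1

### 3.1 The rescaled background

Put $\nu=1/R$ and $\lambda=\nu/\tau$. The parameters are $(\tau,\lambda)\in[0,1]\times[0,1/\theta]$, and $\nu=\lambda\tau$. With $s=Re^t$, the metric $g=R^{-2}\mathbf g$ is
$$g=-2\nu\varsigma e^tdu\,dt-\nu^2Vdu^2+g_{AB}(dy^A-\nu N^Adu)(dy^B-\nu N^Bdu),$$
where $g_{AB}=e^{2t}(\gamma+\nu c)_{AB}$. Thus
$$g=e^{2t}\gamma+\nu G,\tag{3.1}$$
with $G$ a smooth function of $(\nu,t,y,p)$.

From now on, background quantities refer to $g$ and to the null frame with $e_4=\partial_t$. The conjugate normal $e_3$ is determined by
$$\partial_u=\nu\Big(\frac{\varsigma e^t}2e_3+\frac V{2\varsigma e^t}e_4-N\Big).\tag{3.2}$$

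*All connection coefficients of the frame $(e_3,e_4,\partial_A)$ are smooth functions of $(\nu,t,y,p,\partial p)$, including at $\nu=0$.* This follows from Koszul's formula. The only singular term in $e_3$ is a multiple of $\nu^{-1}\partial_u$, and $\nu^{-1}\partial_ug_{AB}=e^{2t}\partial_uc_{AB}$. The commutators of the frame are smooth combinations of $\nu^{-1}\partial_u,\partial_t,\partial_A$, and hence of the frame itself by (3.2).

In particular, the connection coefficients differ from their Schwarzschild values by $O(\epsilon)$. We also have
$$\chi_{AB}=g_{AB}+\tfrac\nu2e^{2t}\partial_tc_{AB},\qquad D_{e_4}e_4=e_4.\tag{3.3}$$

Write
$$\alpha=\nu\tilde\alpha,\qquad\beta=\nu\tilde\beta,\qquad\rho=\nu(-2e^{-3t}+\tilde\rho),$$
and set
$$q=\big(p,\partial p,\partial^2p;\ \tilde\alpha,\tilde\beta,\tilde\rho,\nu^{-1}{}^*\rho;\ \tau^{-1}\hat{\underline\chi},\ \tau^{-1}\underline\beta,\ \tau^{-1}\nu\underline\alpha\big).$$
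The rescaling multiplies curvature components by $R^2$ and connection coefficients by $R$. So (H1) and (H2) give $\|q\|_{C^{k-1}}\le C\epsilon$.

**Lemma 8.** *Pointwise on $\mathcal B_b$,*
$$|\partial_u\tilde\alpha|+|\partial_u\tilde\beta|+|\partial_t(e^{2t}\tilde\beta)-\mathring{\operatorname{div}}\,\tilde\alpha|+|\mathrm{tr}_\gamma\tilde\alpha|\le C\nu\epsilon,\qquad|\partial_u\tilde\rho|\le C\tau\epsilon.$$

*Proof.* We use four vacuum Bianchi identities [CK, Chapter 7], with $\omega,\xi,\eta,\underline\eta$ defined as in [KS, §5.1]. Here $\Gamma$ stands for any Ricci coefficient and $*$ for a contraction:
$$\begin{aligned}
\nabla_3\alpha&=\nabla*\beta+\Gamma*(\alpha,\beta)+\hat\chi*(\rho,{}^*\rho),\\
\nabla_3\beta&=\nabla*(\rho,{}^*\rho)+\Gamma*(\alpha,\beta)+\eta*(\rho,{}^*\rho)+\hat\chi*\underline\beta,\\
\nabla_3\rho+\tfrac32\underline\kappa\rho&=-\operatorname{div}\underline\beta-\tfrac12\hat\chi\cdot\underline\alpha+\Gamma*(\beta,\underline\beta),\\
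\nabla_4\beta+2\kappa\beta&=\operatorname{div}\alpha-2\omega\beta+(2\zeta+\underline\eta)\cdot\alpha+\xi*(\rho,{}^*\rho).
\end{aligned}$$

We have $\Gamma=O(1)$, $\eta=O(\epsilon)$, $\hat\chi=O(\nu\epsilon)$ and $\rho=O(\nu)$. So the first two right sides are $O(\nu\epsilon)$. The $e_4$ and angular derivatives of $\alpha,\beta$ are also $O(\nu\epsilon)$. By (3.2), $\partial_u\alpha$ and $\partial_u\beta$ are $O(\nu^2\epsilon)$.

The third right side is $O(\tau\epsilon)$, and $\underline\kappa=-2Ve^{-2t}+O(\epsilon)$. Hence
$$e_3\rho=3Ve^{-2t}\rho+O(\tau\epsilon),\qquad e_4\rho=-3\rho+O(\nu\epsilon).$$
The leading terms cancel in (3.2), leaving $\partial_u\rho=O(\nu\tau\epsilon)$.

In the last identity, $\xi=0$ and $\omega=-\frac12$ by (3.3). Also $\underline\eta=-\zeta$, because $[e_4,\partial_A]=0$. The Codazzi equation and (3.3) give $\zeta=O(\nu\epsilon)$. Since $\nabla_4\beta=\partial_t\beta-\chi\cdot\beta$, the identity becomes
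$$\partial_t\beta+2\beta=e^{-2t}\mathring{\operatorname{div}}\,\alpha+O(\nu^2\epsilon).$$
Finally, the bound on $\mathrm{tr}_\gamma\tilde\alpha$ follows from $g^{AB}\alpha_{AB}=0$. ∎

### 3.2 The geometry of a graph

In the coordinates $(u,t,y)$ the graph is $\iota(y)=(U,w,y)$, where $w=-\log(1+\tau W)$. A superscript $S$ marks quantities on the graph, in the frame with $\kappa^S=2$. Background quantities are evaluated at $\iota(y)$.

The letter $E$ denotes any tensor whose components, in a fixed finite atlas, are universal smooth functions of
$$\tau,\quad\lambda,\quad y,\quad\text{the 2-jet of }(U,W),\quad q\circ\iota.$$
These functions must be defined for all parameters and for small values of the last two arguments. After patching with a partition of unity, every $E$ is a regular map into $H^{k-2}$. Note that $w$ and its first two derivatives have the form $\tau E$.

**Lemma 9.** *For small $\epsilon$ and $\|(U,W)\|_{H^k}$, the graph is spacelike, has positive outgoing expansion, and satisfies*
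$$h=e^{2w}\gamma+\nu E,\qquad K[h]=K[e^{2w}\gamma]+\nu E,\tag{3.4}$$
$$\hat\chi^S=\nu E,\qquad\hat{\underline\chi}^S=\tau E,\tag{3.5}$$
$$\rho^S=\nu(-2+\tilde\rho)+\nu\tau E,\tag{3.6}$$
$$\beta^S=\nu\big(\tilde\beta+e^{-2w}\tilde\alpha(\mathring\nabla w,\cdot)\big)+\nu^2E.\tag{3.7}$$

*Proof.* When $U,W,q$ vanish, $h$ and the outgoing second fundamental form both equal $\gamma$. The first two assertions therefore follow by continuity from the formulas below.

*The metric.* The formula for $h$ follows from (3.1). It gives the formula for $K$, with a remainder that may also depend on third derivatives of $(U,W)$. By the Gauss equation, $K[h]$ at a point depends only on the 2-jet of the graph. We may therefore replace $(U,W)$ by its quadratic Taylor polynomial at that point, which sets the third derivatives to zero.

*The normals.* Write $\vec E$ for a vector field along the graph whose frame components are of type $E$ and involve only $p$ and the 1-jet of $(U,W)$. By §3.1, its covariant derivatives along the graph have components of type $E$. By (3.2), the tangent vectors are
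$$\iota_A=\partial_A+w_Ae_4+\nu\vec E=\partial_A+\tau\vec E.\tag{3.8}$$

For $f,\underline f$ tangent to the coordinate spheres, the vectors
$$L=e_4+\nu f+\tfrac14\nu^2|f|^2e_3,\qquad\underline L_0=e_3+\tau\underline f+\tfrac14\tau^2|\underline f|^2e_4$$
are null. They are normal to the graph exactly when
$$\begin{aligned}
g(f,\iota_A)+\tfrac\nu4|f|^2g(e_3,\iota_A)&=\varsigma e^wU_A,\\
g(\underline f,\iota_A)+\tfrac\tau4|\underline f|^2g(e_4,\iota_A)&=-2e^wW_A+\lambda V\varsigma^{-1}e^{-w}U_A.
\end{aligned}$$
When $U,W,p$ vanish, these equations read $f=\underline f=0$. The finite-dimensional implicit function theorem therefore gives solutions of type $\vec E$. Since $g(L,\underline L_0)=-2+\nu\tau E$, the normal conjugate to $L$ is $\underline L=e_3+\tau\vec E$.

*The second fundamental forms.* By (3.3) and (3.8),
$$g(D_{\iota_A}L,\iota_B)=g\big(D_{\partial_A+w_Ae_4}e_4,\ \partial_B+w_Be_4\big)+\nu E=\chi_{AB}+\nu E=h_{AB}+\nu E.$$
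Since $\tau^{-1}\hat{\underline\chi}$ is part of $q$, we also have
$$g(D_{\iota_A}\underline L,\iota_B)=\underline\chi_{AB}+\tau E=\tfrac12\underline\kappa\,h_{AB}+\tau E.$$
The normalized outgoing normal is $(2/\kappa_L)L=(1+\nu E)L$. This proves (3.5).

*The curvature.* In vacuum,
$$\rho^S=-\tfrac12h^{AC}h^{BD}\,\mathrm{Rm}(\iota_A,\iota_B,\iota_C,\iota_D),\qquad\beta^S_A=\frac2{\kappa_L}h^{CD}\,\mathrm{Rm}(\iota_A,\iota_C,\iota_D,L).$$
Define the weight $j$ of a frame component of $\mathrm{Rm}$ as the number of entries $e_4$ minus the number of entries $e_3$. Each frame component is a combination of the null components of the same weight, and vanishes if $|j|>2$. By the definition of $q$, it has the form
$$\nu E\quad\text{if }j\ge0,\qquad\tau\nu^{1+j}E\quad\text{if }j<0.$$

Expand $\rho^S$ using (3.8). A term with $n_3$ entries $e_3$ and $n_4$ entries $e_4$ has coefficient $\nu^{n_3}\tau^{n_4}E$ and weight $n_4-n_3$. Unless $n_3=n_4=0$, it is therefore $\nu\tau E$. The terms with $n_3=n_4=0$ sum to $\rho+\nu^2E$. Since $e^{-3w}=1+\tau E$, this proves (3.6).

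Now expand $\beta^S$. Let $n$ be the number of entries $e_3$ taken from the three tangent vectors, plus $0$, $1$ or $2$ according as $L$ contributes $e_4$, $f$ or $e_3$. The term then has coefficient $\nu^nE$ and weight at least $1-n$. If $n\ge1$, it is $\nu^2E$. Up to $\nu^2E$, the terms with $n=0$ sum to
$$g^{CD}\,\mathrm{Rm}(\partial_A+w_Ae_4,\ \partial_C+w_Ce_4,\ \partial_D,\ e_4)=\beta_A+g^{CD}w_C\,\alpha_{AD}.$$
Here $g^{CD}$ is the inverse of $g_{CD}$, and we used that $\alpha$ is trace-free. This proves (3.7). ∎

### 3.3 Separating the boosts

Write
$$W=P+\lambda\sigma,\qquad P=\Pi_{\le1}W,\qquad z=(U,P,\sigma).$$
Give $z$ the sum of the three $H^k$ norms, so that $\|z\|=[S]$.

For a positive function $\varphi$,
$$K[\varphi^{-2}\gamma]=\varphi^2+\varphi\mathring\Delta\varphi-|\mathring\nabla\varphi|^2.\tag{3.9}$$
If $\varphi=a_0+a_1\cdot y$, this equals $a_0^2-|a_1|^2$. Thus $h_P=(1+\tau P)^{-2}\gamma$ has constant curvature.

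**Lemma 10.** *If $\epsilon$ and $\epsilon_1$ are small, every admissible graph with constant $\Theta^S$ satisfies $\|z\|\le C(\epsilon+\epsilon_1)$.*

*Proof.* By (1.1) and Lemma 9, $\Theta^S=K[e^{2w}\gamma]+\nu E$. When $U,W,q$ vanish, this $E$ is constant. Hence $\|\Pi_{\ge2}E\|_{H^{k-2}}\le C(\epsilon+\epsilon_1)$.

The right side of (3.9) is quadratic, and $e^{-w}=1+\tau P+\nu\sigma$. Therefore, in $H^{k-2}$,
$$K[e^{2w}\gamma]=K[h_P]+\nu(\mathring\Delta+2)\sigma+O(\nu\epsilon_1\|\sigma\|_{H^k}).$$
Apply $\nu^{-1}\Pi_{\ge2}$ to the equation $\Theta^S=\text{const}$. This gives
$$\|\sigma\|_{H^k}\le C\epsilon_1\|\sigma\|_{H^k}+C(\epsilon+\epsilon_1),$$
and the first term on the right can be absorbed. ∎

From now on, regular maps are functions of $z$. Define
$$F_1=\frac{\Pi_{\ge2}\Theta^S}\nu,\qquad F_2=\frac{\Pi_1\Theta^S}{\nu\tau},\qquad F_3=\frac{(\mu^S)^\sharp}\nu,\qquad F_4=\frac1{\nu^2}\int(\operatorname{div}\beta^S)J[h]\,dA_h.$$
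The map $F=(F_1,\dots,F_4)$ takes values in
$$\Pi_{\ge2}H^{k-2}\times\Pi_1L^2\times\Pi_{\ge2}H^{k-4}\times\mathbb R^3.$$
By Lemma 6, its zeros are exactly the intrinsic GCM spheres in its domain.

Let $F_5$ be defined like $F_4$, with curl in place of div. Undoing the rescaling, and using Gauss–Bonnet for the last formula, we find
$$\mathbf C(S)=\frac{(r^S/R)^2}{8\pi}F_4,\qquad\mathbf A(S)=\frac{(r^S/R)^2}{8\pi}F_5,\qquad m^S=\frac{r^S/R}{8\pi}\int\frac{\mu^S}\nu\,dA_h.\tag{3.10}$$
In particular, $\|F(0)\|$ is comparable to $\delta$.

### 3.4 The structure of the equations

Let $\mathfrak c$ be the six-dimensional space of conformal Killing fields of $\gamma$. It is preserved by the rotation $X\mapsto X^\perp$ through a right angle. By Lemma 4,
$$X^i(\tau P):=\nabla^{h_P}J^i[h_P]$$
belongs to $\mathfrak c$ and depends smoothly on $\tau P$. The fields $X^i(0)=\mathring\nabla y^i$ and their rotations form a basis of $\mathfrak c$. Define a linear form $Q_z$ on $\mathfrak c$ by
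$$Q_z(X)=\frac1\nu\int\Big(e^{2w}\tilde\beta(X)+\tilde\alpha(X,\mathring\nabla w)\Big)dA_\gamma,$$
where $\tilde\alpha,\tilde\beta$ are evaluated along the graph.

**Lemma 11.** *The maps $F_1$, $F_3$ and $\mu^S/\nu$ are regular. Moreover,*
$$F_2=\tau^{-1}\Pi_1(\tilde\rho\circ\iota)+\mathcal E,\qquad F_4^i=-Q_z(X^i(\tau P))+\mathcal E,\qquad F_5^i=\pm Q_z(X^i(\tau P)^\perp)+\mathcal E,$$
*where the last sign depends only on the orientation.*

*Proof.* By (3.4), (3.9) and (2.3),
$$h=h_P+\nu\mathcal E,\qquad h_P=\gamma+\tau\mathcal E,\qquad K[h]=K[h_P]+\nu\mathcal E$$
in $H^{k-2}$. The Gauss equation and Lemma 9 give
$$\Theta^S=K[h]+\nu(-2+\tilde\rho)+\nu\tau E.\tag{3.11}$$
Since $K[h_P]$ is constant, $F_1$ is regular.

For $F_2$, consider $\mathcal N(h)=\Pi_1K[h]$. This is a smooth function of $h\in H^2$ near $\gamma$, and $\mathcal N(h_P)=0$. The linearization of $K$ at $\gamma$ is
$$\dot h\mapsto\tfrac12\big(\mathring{\operatorname{div}}\,\mathring{\operatorname{div}}\,\dot h-\mathring\Delta\,\mathrm{tr}\,\dot h-\mathrm{tr}\,\dot h\big).$$
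Its range is orthogonal to $y^i$, because $\mathring\nabla^2y^i=-y^i\gamma$. Thus $D\mathcal N(\gamma)=0$. The segment from $h_P$ to $h$ has the form $\gamma+\tau\mathcal E$, so $D\mathcal N=\tau\mathcal E$ along it. Integrating along the segment gives $\mathcal N(h)=\nu\tau\mathcal E$. With (3.11), this proves the formula for $F_2$.

Since $\kappa^S=2$ and $\hat\chi^S$ is small, the Codazzi equation gives
$$\zeta^S=(1-\hat\chi^S)^{-1}(\operatorname{div}\hat\chi^S+\beta^S)=\nu\mathcal E\quad\text{in }H^{k-3}.$$
Here we use that $H^{k-2}$ acts on $H^{k-3}$ by multiplication. Hence $\mu^S=\nu\mathcal E$ in $H^{k-4}$, and $F_3$ is regular.

Finally, Lemma 4 and (2.3) give
$$\nabla^hJ^i[h]=X^i(\tau P)+\nu\mathcal E,\qquad dA_h=(e^{2w}+\nu\mathcal E)\,dA_\gamma.$$
Integrate by parts in $F_4$ and insert (3.7) to obtain its formula. The same argument applies to $F_5$, since the rotations defined by $h$ and $\gamma$ differ by $\nu\mathcal E$. ∎

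The terms in Lemma 11 that are not regular contain the large factors $\tau^{-1}$ and $\nu^{-1}$. Their derivatives are nevertheless small.

**Lemma 12.** *We have $\|D_z(\tau^{-1}\Pi_1(\tilde\rho\circ\iota))\|\le C\epsilon$, $\|D_zQ_z\|\le C\epsilon$ and $\tau|Q_z|\le C$.*

*Proof.* A variation of $z$ gives $\dot w=-\tau e^w\dot W$. By Lemma 8, the variation $\dot U\partial_u\tilde\rho+\dot w\,\partial_t\tilde\rho$ of $\tilde\rho\circ\iota$ is $O(\tau\epsilon\|\dot z\|)$. This is the first bound.

For fixed $X\in\mathfrak c$,
$$\nu\dot Q(X)=\int\Big\{\dot U\big[e^{2w}\partial_u\tilde\beta(X)+\partial_u\tilde\alpha(X,\mathring\nabla w)\big]+\dot w\big[\partial_t(e^{2t}\tilde\beta)(X)+\partial_t\tilde\alpha(X,\mathring\nabla w)\big]+\tilde\alpha(X,\mathring\nabla\dot w)\Big\}.$$
Integrate the last term by parts. Since $\tilde\alpha$ is evaluated along the graph and $X$ is conformal Killing, that term becomes
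$$-\int\dot w\Big[(\mathring{\operatorname{div}}\,\tilde\alpha)(X)+\partial_t\tilde\alpha(X,\mathring\nabla w)+\partial_u\tilde\alpha(X,\mathring\nabla U)+\tfrac12\mathrm{tr}_\gamma\tilde\alpha\ \mathring{\operatorname{div}}X\Big].$$
The two terms containing $\partial_t\tilde\alpha$ cancel. Each remaining term contains one of
$$\partial_u\tilde\alpha,\qquad\partial_u\tilde\beta,\qquad\partial_t(e^{2t}\tilde\beta)-\mathring{\operatorname{div}}\,\tilde\alpha,\qquad\mathrm{tr}_\gamma\tilde\alpha.$$
All four are $O(\nu\epsilon)$ by Lemma 8. This proves the second bound.

At $z=0$, Lemma 11 and (3.10) give $|Q_0|\le C(1+|\mathbf C(S_0)|+|\mathbf A(S_0)|)$. The third bound now follows from (H3) and the second bound. ∎

### 3.5 Conclusion

Let $\Omega$ be the set of $z$ with $\|z\|<\varrho$, $\sup|U|<b$ and $\sup|W|<b$, where $\varrho$ is a small constant. It is open and convex.

In Schwarzschild, $\tilde\rho$ and $Q_z$ vanish. The derivatives $D\mathcal E^0(0)$ of the regular parts of $F$ are therefore given by Lemma 5, with $\phi=\nu\dot U$ and $\psi=-\tau\dot P-\nu\dot\sigma$. The variation of the projection $\sharp$ contributes nothing, because $\mu$ is constant on the symmetric sphere. By (2.2) and Lemmas 11 and 12,
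$$\|DF(z)-\mathbb L\|\le C(\epsilon+\|z\|)\quad\text{on }\Omega,\tag{3.12}$$
where
$$\mathbb L\dot z=\Big(\mathcal L\dot\sigma,\ \ -6\Pi_1\dot P,\ \ -\tfrac12\mathring\Delta\mathcal L\,\Pi_{\ge2}\dot U+6\nu\dot\sigma,\ \ 6\int\dot U\,y+T\dot P\Big).$$
Here $(T\dot P)^i=-\tau Q_0(DX^i(0)\dot P)$, so $\|T\|\le C$. This term need not be small. It includes the shift of the centre of mass of a rotating body under a boost.

Put $Y_z=(U,W)$ and
$$\mathbb L_y\dot z=\big(\mathbb L\dot z,\ \dot U(y),\ (\dot P+\lambda\dot\sigma)(y)\big).$$
This operator is triangular. Its six components determine the unknowns in the following order:

1. the first determines $\dot\sigma$;
2. the second determines $\Pi_1\dot P$;
3. the sixth determines the mean of $\dot P$;
4. the third determines $\Pi_{\ge2}\dot U$;
5. the fourth determines $\Pi_1\dot U$;
6. the fifth determines the mean of $\dot U$.

Since $-\mathcal L\ge\frac23\ell(\ell+1)$ for $\ell\ge2$, each step is an isomorphism with a uniformly bounded inverse. So $\|\mathbb L_y^{-1}\|\le M$, with $M$ depending only on $k,\theta,\Lambda$.

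Choose $\varrho$ and $\epsilon_0$ so that the right side of (3.12) is at most $1/(2M)$. Then choose $\epsilon_1$, and decrease $\epsilon_0$, so that Lemma 10 places every admissible intrinsic GCM sphere in $\Omega$.

Lemma 7 now applies. Admissibility is an open condition on $z$, so we obtain (a). For a uniform $c_1>0$, the closed ball of radius $c_1b$ lies in $\Omega$ and consists of admissible graphs. This gives (b). Lemma 7 also gives the upper bound in (1.3).

If $F(z)=0$, integrating (3.12) gives
$$\|F(0)+\mathbb Lz\|\le C(\epsilon+\|z\|)\|z\|.$$
This implies the lower bound in (1.3), and its second component is (1.4).

For (1.5), note that $r^S/R=1+\tau\mathcal E$ and that $m^S$ is regular by (3.10). Lemmas 11 and 12 give $\|DF_5\|\le C$ and $\tau|F_5|\le C$. By (3.10), the derivative of $\mathbf A(S)$ with respect to $z$ is then bounded. This proves (1.5).

Finally, if $\tau=1$, then $F_1,F_2,F_3$ are all regular. They vanish at $z=0$ when $q=0$. By (2.2) they are $O(\epsilon)$ at $z=0$, which proves (d). ∎

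## 4. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** The only parameter is $\nu=1/R\in[0,1/\theta]$. In the coordinates $\hat u=u/R$ and $\hat s=s/R-1$,
$$R^{-2}\mathbf g=g_{\rm flat}+\nu\Big(\frac2{1+\hat s}\,d\hat u^2+p\Big),\qquad\|p\|_{C^{k+1}}\le C\epsilon.$$
Take $q=(p,\partial p,\partial^2p)$. For a graph $(\hat u,\hat s)=Y(y)$, in the frame with $\kappa=2$, put
$$\mathcal G(Y)=\Big(\Pi_{\ge2}\Theta,\ \mu^\sharp,\ \Pi_1\Theta,\ \int(\operatorname{div}\beta)J\Big).$$
By (2.1) and Lemma 4, this is a regular map of $Y\in H^k$. At $\nu=0$ it does not depend on $q$, and it vanishes on the round spheres lying in spacelike hyperplanes of Minkowski space.

Near $Y=0$ these round spheres form a smooth eight-parameter family. Time translation, change of radius, spatial translation by $e$, and the boost in direction $e$ have the respective velocities
$$(1,0),\qquad(0,1),\qquad(-e\cdot y,\ e\cdot y),\qquad(0,\ e\cdot y).$$
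These span the pairs of functions of degree at most one. So the family can be written $P\mapsto Y^P$, where $P=(P^u,P^s)=\Pi_{\le1}Y^P$ and $Y^P=P+O(|P|^2)$.

Let $\sigma=(\sigma^u,\sigma^s)$ be a pair of $H^k$ functions of degrees $\ell\ge2$. Set
$$z=(P,\sigma),\qquad Y_z=Y^P+\nu\sigma,\qquad F(z)=\nu^{-1}\mathcal G(Y_z).$$
The smooth map defining $\mathcal G(Y_z)$ vanishes identically at $\nu=0$. By Taylor's formula, $F$ is regular. By (2.2) and Lemma 5, $\|F(0)\|\le C\epsilon$, and $DF(z)$ is within $C(\epsilon+\|z\|)$ of
$$\dot z\mapsto\Big(-\mathcal L\dot\sigma^s,\ \ -\tfrac12\mathring\Delta\mathcal L\dot\sigma^u-6\nu\dot\sigma^s,\ \ 6\Pi_1\dot P^s,\ \ 6\int\dot P^u\,y\Big).$$
Adjoining $\dot z\mapsto(\dot P+\nu\dot\sigma)(y)$ gives a triangular isomorphism with uniformly bounded inverse. Lemmas 6 and 7 therefore apply on a ball $\Omega=\{\|z\|<\varrho\}$ of uniform radius. They give existence, the foliation and the estimate for the spheres represented in $\Omega$.

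It remains to show that every intrinsic GCM graph with $\|Y\|_{H^k}<\epsilon_1$ is represented in $\Omega$. Write $Y=Y^P+Y'$ with $P=\Pi_{\le1}Y$, so that $\Pi_{\le1}Y'=0$. Let $\mathcal G'$ denote the first two components of $\mathcal G$.

Along the segment from $Y^P$ to $Y$, the derivative $D\mathcal G'$ is within $C(\epsilon+\epsilon_1)$ of its Schwarzschild value at $0$. By Lemma 5, that value is uniformly invertible on pairs of degrees $\ell\ge2$. Since $\mathcal G'(Y)=0$,
$$\|Y'\|_{H^k}\le C\|\mathcal G'(Y^P)\|\le C\nu\|F(P,0)\|\le C\nu(\epsilon+\epsilon_1).$$
Thus $z=(P,Y'/\nu)$ lies in $\Omega$ when $\epsilon_0$ and $\epsilon_1$ are small. ∎

**Proof of Corollary 3.** Take $k=4$. For a point $x$ with coordinates $(u_0,R,y)$ and $R>R_0$, translate $u$ by $u_0$ and apply Theorem 2. Let $S_x$ be the leaf through $x$. It satisfies $\|Y\|_{H^4}\le C\epsilon$.

Suppose that $S_{x'}$ meets $S_x$, or that $x'$ is sufficiently close to $x$. Then $|u_0'-u_0|+|R'-R|\le C\epsilon R$. In the coordinates centred at $x$, the sphere $S_{x'}$ is therefore a graph of norm at most $C\epsilon<\epsilon_1$. So it is a leaf of the local foliation at $x$. It follows that any two of the spheres $S_x$ are equal or disjoint, and that near each of them they agree with a $C^1$ foliation.

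In Kerr–Schild coordinates, the Kerr metric of mass $1$ is $g_{\rm flat}+\Xi(a,\vec x)$. The tensor $\Xi$ is smooth for $|\vec x|>|a|$ and homogeneous of degree $-1$ in $(a,\vec x)$, and $a=0$ gives $\mathbf g_S$. Hence
$$|\partial_x^j(\mathbf g-\mathbf g_S)|\le C|a|\,s^{-2-j}\qquad\text{for }s=|\vec x|\ge2|a|,\ j\le5.$$
The hypothesis therefore holds with $R_0=\max(\theta,C|a|)$. ∎
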